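# Network translations of bounded deficiency in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

Network translation rewrites a chemical reaction network as a generalized network with the same reaction vectors and, when it succeeds, a lower deficiency. Steady state parametrizations and absolute concentration robustness can then be read from the new reaction graph. Existing methods for finding a translation rely on elementary modes, integer programming or exhaustive search. We determine the complexity of the problem. For every fixed $\delta$, we give a polynomial-time algorithm that finds a translation of stoichiometric deficiency at most $\delta$ or shows that none exists. When $\delta$ is part of the input the problem is NP-complete, even for reversible bimolecular networks. For $\delta=0$ we also decide in polynomial time whether the translation can be chosen weakly reversible and proper, and in that case we find all robust species and their steady state values.

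## 1 Introduction

The steady states of a biochemical model solve a polynomial system whose coefficients are rarely known. Chemical reaction network theory looks for conclusions that follow from the reaction graph alone. Many of its strongest results require a small deficiency (Feinberg 1987; Shinar and Feinberg 2010), and realistic models often fail this requirement.

The deficiency depends on how the reactions are written. Johnston (2014) proposed to lower it by *network translation*, in which a complex is added to both sides of a reaction while its rate is left unchanged. The outcome is a generalized network in the sense of Müller and Regensburger (2012). Translations of low deficiency have been used to parametrize steady states (Johnston 2014; Johnston et al. 2019), to establish *absolute concentration robustness* (ACR) (Tonello and Johnston 2018), and to derive stationary distributions of stochastic models (Hong et al. 2021).

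Consider, for instance, the following model of a bifunctional enzyme (Shinar and Feinberg 2010):

$$E+I_p \underset{k_2}{\overset{k_1}{\rightleftharpoons}} C \xrightarrow{k_3} E+I, \qquad C+I \underset{k_5}{\overset{k_4}{\rightleftharpoons}} D \xrightarrow{k_6} C+I_p. \tag{1}$$

It has deficiency one. Adding $C$ to the first three reactions and $E$ to the last three gives

$$C+E+I_p \rightleftharpoons 2C \to C+E+I \rightleftharpoons D+E \to C+E+I_p, \tag{2}$$

which is weakly reversible and has deficiency zero. There is a geometric way to see this step. Each source complex of (1), together with its products, forms a rigid set of points. We have slid these sets until their union has only four points, the fewest possible for a network of rank three.

Finding such a translation is the main obstacle to applying the theory, and several methods have been proposed.

- Johnston (2015) gave a mixed-integer linear program that takes candidate complexes as input.
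- Tonello and Johnston (2018) gave a mixed-integer program built on elementary modes, with the aim of making the deficiency as low as possible. They posed the problem of constructing translations without enumerating these modes.
- For deficiency zero, Johnston and Burton (2019) gave a binary program, again built on elementary modes. This approach also underlies the tool of Villejo et al. (2026).
- Hong et al. (2023) search over candidate translations.

None of these methods is known to run in time polynomial in the size of the network, even for deficiency zero.

In this paper we show that, **for every fixed $\delta$, a translation of deficiency at most $\delta$ can be found in polynomial time whenever one exists** (Theorem 1). The restriction to fixed $\delta$ cannot be dropped unless P = NP (Theorem 2). For deficiency zero we also settle weak reversibility and properness (Theorem 3). No elementary modes, candidate complexes or rate constants are needed.

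The deficiency zero case builds on the classical problem of recovering a graph from its cycle space (Tutte 1960; Bixby and Wagner 1988). What has to be added is the requirement that reactions with a common source keep a common source. We meet it by reflecting parts of the graph across two-vertex cuts, in the manner of Whitney (1933).

Positive deficiency is harder. The cycle space of the translation is then unknown, and there can be exponentially many optimal choices. The closest earlier result known to us is the recognition of even-cut matroids by Guenin and Heo (2023), which is the analogue of the case $\delta=1$ over the field with two elements. Our method is different, and it extends their result to every fixed $\delta$ (Remark 2).

Section 2 fixes notation and recalls the facts we use. Section 3 states the results. Section 4 recasts translation as a covering problem, solves the deficiency zero case, and gives examples. Section 5 lists open questions. The three theorems are proved in the appendices.

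## 2 Background

### 2.1 Chemical reaction networks

A *chemical reaction network* $\mathcal N$ on species $X_1,\dots,X_n$ is a finite set of reactions $y\to y'$ between distinct *complexes* $y,y'\in\mathbb Z^n_{\ge0}$. We call $y$ the *source* of the reaction. The *stoichiometric matrix* $\mathbf N$ has the reaction vectors $y'-y$ as its columns, and its rank $s$ is the *rank* of the network. The network is *consistent* if $\ker\mathbf N$ contains a strictly positive vector.

The complexes and reactions form a directed graph, whose connected components are the *linkage classes*. The network is *weakly reversible* if every linkage class is strongly connected. With $c$ complexes and $l$ linkage classes, its *deficiency* is $c-l-s$.

Given positive rate constants, the *mass action system* is

$$\frac{d\mathbf x}{dt}=\sum_{r:\,y\to y'}k_r\,\mathbf x^{y}\,(y'-y).$$

It has ACR in $X_i$ if $x_i$ is the same at all positive steady states.

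Running times are measured in the length of the input, with stoichiometric coefficients written in binary.

### 2.2 Translated chemical reaction networks

**Definition 1.** A *translation* of $\mathcal N$ assigns a vector $\upsilon_y\in\mathbb Z^n_{\ge0}$ to each source complex $y$ and replaces every reaction $y\to y'$ by $y+\upsilon_y\to y'+\upsilon_y$. It is *proper* if distinct sources are translated to distinct complexes. Its *stoichiometric deficiency* is the deficiency of the resulting network. We write $\delta^*(\mathcal N)$ for the least stoichiometric deficiency of a translation of $\mathcal N$.

This is the notion used by Johnston (2014) and Tonello and Johnston (2018). The original sources serve as the kinetic complexes of the translated network.

Suppose that a translation is proper, weakly reversible and of deficiency zero. For each source $y$, the *tree constant* $K_y$ is a sum over the spanning trees of the linkage class of $y+\upsilon_y$ that are directed towards this complex. Each tree contributes the product of its rate constants. Up to sign, $K_y$ is a minor of the Laplacian matrix of the translation. A positive vector $\mathbf x$ is a steady state if and only if

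$$\mathbf x^{y}/\mathbf x^{y'}=K_y/K_{y'} \tag{3}$$

for all sources $y,y'$ translated to a common linkage class (Johnston 2014; Tonello and Johnston 2018, Appendix A).

### 2.3 Directed graphs

Graphs may have loops and parallel edges. Let $G$ be a directed graph with edge set $\mathcal E$, and write $[x]$ for the unit vector of a vertex $x$. The *boundary* $\partial$ is the linear map on $\mathbb Q^{\mathcal E}$ that sends an edge from $x$ to $x'$ to $[x']-[x]$.

Paths and cycles may traverse edges in either direction, and we identify them with their signed indicator vectors. The *cycle space* is $Z(G)=\ker\partial$. The *rank* of $G$ is $|\mathcal E|-\dim Z(G)$, which equals the number of vertices minus the number of components. A *block* is a maximal set of non-loop edges any two of which lie on a common cycle.

Besides Menger's theorem, we use two standard facts.

**(G1)** Given a subspace $Z\subseteq\mathbb Q^{\mathcal E}$, one can in polynomial time either construct a connected directed graph with cycle space $Z$ or show that there is none. After Gaussian elimination, this is the recognition of network matrices (Schrijver 1986, Section 20.1; Bixby and Wagner 1988).

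**(G2)** Graphs with the same cycle space have the same cycles, because the cycles are the nonzero $\{0,\pm1\}$-vectors of minimal support in that space. Hence they have the same blocks. In a block with at least two edges, one can find in polynomial time:

- a cycle through any two given edges;
- a basis of the cycle space of the block consisting of cycles through one given edge $e$.

For the basis, take an open ear decomposition that starts with a cycle through $e$. For each ear, take a cycle through $e$ and that ear in the part built so far.

## 3 Main Results

### 3.1 Translations of bounded deficiency

Our main result is the following. It is proved in Appendix A.

**Theorem 1.** *For every fixed integer $\delta\ge0$ there is a deterministic polynomial-time algorithm that decides whether a given network $\mathcal N$ satisfies $\delta^*(\mathcal N)\le\delta$ and, if so, constructs a translation of stoichiometric deficiency $\delta^*(\mathcal N)$.*

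The degree of the polynomial is $2^{O(\delta)}$. The next result, proved in Appendix B, shows that no single polynomial works for all $\delta$ unless P = NP.

**Theorem 2.** *Given a network $\mathcal N$ and an integer $\delta$, deciding whether $\delta^*(\mathcal N)\le\delta$ is NP-complete. This remains true for reversible networks in which every complex consists of two molecules.*

### 3.2 Translations of deficiency zero

Partition the reactions as finely as possible subject to two conditions:

- reactions with the same source lie in the same part;
- the spans of the reaction vectors of the parts form a direct sum.

We call the parts *independent classes* and denote their number by $l^*$. They are computed by merging those connected components of the column matroid of $\mathbf N$ that share a source. Let $\rho$ be the number of source complexes. The following result is proved in Appendix C.

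**Theorem 3.** *Suppose that $\delta^*(\mathcal N)=0$.*

1. *If $\mathcal N$ is consistent, every translation of deficiency zero is weakly reversible. Otherwise none is.*
2. *One can construct in polynomial time a translation of deficiency zero whose linkage classes are the independent classes.*
3. *Suppose that $\mathcal N$ is consistent. Then it has a proper translation of deficiency zero if and only if $\rho=s+l^*$. In that case the translation in part 2 is proper.*

Let $S_K$ be the span of the differences $y-y'$ of sources in a common independent class.

**Corollary 1.** *One can decide in polynomial time whether $\mathcal N$ has a proper, weakly reversible translation of deficiency zero. Suppose that it does, and that the rate constants admit a positive steady state. Then the system has ACR in $X_i$ if and only if the $i$-th unit vector lies in $S_K$. A formula for the robust value, as a product of rational powers of determinants in the rate constants, can be found in polynomial time.*

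*Proof.* The first claim follows from Theorems 1 and 3. By (3), the logarithms of the positive steady states form a coset of $S_K^\perp$. The $i$-th coordinate is constant on this coset exactly when the $i$-th unit vector lies in $S_K$. If that vector equals $\sum a_{yy'}(y-y')$, then $x_i=\prod(K_y/K_{y'})^{a_{yy'}}$. ∎

## 4 Computational approach

### 4.1 Patterns and covers

A *pattern* is a nonempty finite subset of a rational vector space. Let $\mathcal A$ be a finite family of patterns. Its *edges* are the ordered pairs $e=(a,b)$ of distinct points of one pattern, and pairs from different patterns are counted separately. We write $\mathcal E$ for the set of edges, put $\gamma_e=b-a$, and let $\Gamma$ be the matrix with columns $\gamma_e$. The rank $s$ of $\Gamma$ is the *rank* of $\mathcal A$.

**Definition 2.** A *cover* of $\mathcal A$ is a finite set $P$ containing a translate of every pattern. Its *excess* is $|P|-s-1$.

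The excess is nonnegative, because the differences of $P$ span a space of dimension at least $s$.

A *placement* chooses one translate of each pattern. It defines a directed graph $G$ whose vertices are the points used and whose edge set is $\mathcal E$. Clearly $Z(G)\subseteq\ker\Gamma$. Cycles that use the edges of a single pattern are called *internal*, and they belong to $Z(G)$ for every placement.

If we shift each component of $G$ so that it contains the origin, we obtain a cover with at most $\operatorname{rank}(G)+1$ points, lying in the image of $\Gamma$. We call this *gluing*.

To a network we associate one pattern for each source $y$, namely

$$A_y=\{y\}\cup\{y' : y\to y' \text{ is a reaction}\}.$$

This family has the same rank as the network.

**Lemma 1.** *The least excess of a cover of $\{A_y\}$ is $\delta^*(\mathcal N)$. A cover can be converted in polynomial time into a translation whose deficiency is at most its excess.*

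*Proof.* A translation is a placement whose graph has rank $c-l$. Gluing gives a cover of excess at most $c-l-s$.

Conversely, choose a placement inside a cover $P$. Differences within a component of its graph are integer vectors. We can therefore shift the components so that all the vectors $\upsilon_y$ are nonnegative and integral and the components stay disjoint. The resulting translation has $c\le|P|$ and $l\ge1$, so its deficiency is at most $|P|-s-1$. ∎

**Remark 1.** Some authors allow reactions with a common source to be translated separately. This corresponds to one two-point pattern per reaction. The algorithms below accept any family of patterns, so Theorem 1 holds for this variant too.

### 4.2 Covers of excess zero

**Lemma 2.** *There is a polynomial-time algorithm that finds a cover of excess zero or shows that none exists.*

*Proof.* Call an affinely independent set a *simplex*. A cover of excess zero is a simplex. In a simplex, a nonzero vector is the difference of at most one ordered pair of points, which we call its head and its tail.

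*Step 1: finding a simplex.* If a cover of excess zero exists, then the graph of a placement in it has cycle space $\ker\Gamma$. So we apply (G1) to $\ker\Gamma$ and stop if it fails.

Otherwise we obtain a connected graph with $s+1$ vertices. Give each vertex a position by summing the vectors $\gamma_e$ along a path from a fixed root. The positions form a simplex $P$ such that $A-A\subseteq P-P$ for every pattern $A$.

*Step 2: placing the patterns up to sign.* Fix a point $a$ of a pattern $A$. Each nonzero vector $b-a$ with $b\in A$ has a head and a tail in $P$. The difference of two such vectors also lies in $P-P$, so they have the same head or the same tail. It follows that either all of them have the same tail or all have the same head.

Thus $P$ contains a set $B_A$ that is a translate of $A$ or of $-A$. If $|A|\le2$ there is no distinction. If $|A|\ge3$ we call $B_A$ *positive* in the first case and *negative* in the second.

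Let $H$ be the union of the complete graphs on the sets $B_A$. A *conflict* consists of a positive set and a negative set joined by three vertex-disjoint paths in $H$. Paths of length zero are allowed.

*Step 3: a conflict excludes excess zero.* Let the three paths start at the points $b_1,b_2,b_3$ of the positive set. Work modulo the span of the edge vectors of the paths. Since $P$ is a simplex and the paths are disjoint, $u=b_2-b_1$ and $v=b_3-b_1$ remain linearly independent.

Suppose that $P'$ is a cover of excess zero. We have factored out a span of differences of points of $P'$, so the image of $P'$ is again a simplex. The pattern of the positive set shows that this image contains a translate of $\{0,u,v\}$. The pattern of the negative set shows that it contains a translate of $\{0,-u,-v\}$. Hence $u$ and $v$ have both the same tail and the same head, a contradiction.

*Step 4: without a conflict, the signs can be corrected.* We construct a cover with at most $|P|$ points, by induction on the number of patterns with at least three points. If no two signs differ, then $P$ or $-P$ is a cover.

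Otherwise, take a positive set $B$ and a negative set $B'$. By Menger's theorem, a smallest set $U$ meeting all paths from $B$ to $B'$ has at most two points. Let $P_1$ consist of $U$ and the vertices reachable from $B\setminus U$ in $H-U$. Let $P_2$ consist of $U$ and all other vertices. Each set $B_A$ lies in $P_1$ or in $P_2$, with $B\subseteq P_1$ and $B'\subseteq P_2$. Split the family accordingly and, if $U$ is nonempty, add it as a pattern to both halves.

If $|U|=2$, there are two disjoint paths from $B$ to $B'$. Since $B$ and $B'$ are cliques, the two points of $U$ are then joined by a path within each of $P_1$ and $P_2$. A conflict in one half would therefore give a conflict in the original family, by rerouting the new edge through the other half.

By induction, the halves have covers with at most $|P_1|$ and $|P_2|$ points. Translate them so that their copies of $U$ coincide. The union has at most $|P_1|+|P_2|-|U|=|P|$ points.

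This recursion is the algorithm. At each split, a maximum flow computation returns either the set $U$ or a conflict. The patterns with at least three points are divided between the two halves, and each half receives at least one. So there are fewer splits than patterns. ∎

Lemma 2 lets us recover a cover of any size from the right cycle space.

**Lemma 3.** *Given $\mathcal A$ and the cycle space $Z$ of the graph of some placement, one can compute in polynomial time a cover with at most $|\mathcal E|-\dim Z+1$ points.*

*Proof.* For each pattern $A$ choose $a\in A$. Its *lift* to $\mathbb Q^{\mathcal E}/Z$ consists of $0$ and the classes of the edges $(a,b)$. Since $Z$ contains the internal cycles, the differences within the lift are the classes of the edges of $A$. The lifted family therefore has rank $|\mathcal E|-\dim Z$.

The unknown placement gives a placement of the lifted family with the same graph. Gluing then shows that the lifted family has a cover of excess zero. Find one by Lemma 2. The linear map induced by $\Gamma$ sends it to a cover of $\mathcal A$. ∎

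For $\delta>0$, the cycle space is an unknown subspace of codimension $\delta$ in $\ker\Gamma$. Appendix A recovers enough of it in three stages.

1. A bounded amount of information about a spanning tree removes all uncertainty, except for that caused by affine dependencies among at most $4\delta$ points.
2. Contracting a suitable forest through these points breaks the family into pieces. If a piece meets the forest at some other point, its cycles can be computed.
3. The remaining pieces are attached only at the exceptional points, and they can be placed independently of one another.

### 4.3 Examples

**Example 1.** Network (1) has rank three, and the four complexes of (2) are a cover of excess zero. There are four sources and one independent class, so $\rho=s+l^*$. The sources $C+I$ and $C$ differ by $I$. Corollary 1 recovers the known robust value $x_I=k_3(k_5+k_6)/(k_4k_6)$.

**Example 2.** Consider the reactions $X_i+E_i\to X_j+E_i$ for all distinct $i,j\le q$. Every directed cycle on $\{1,\dots,q\}$ gives an elementary mode, so there are at least $(q-1)!$ of them. Nevertheless $\{X_1,\dots,X_q\}$ is a cover of excess zero, and Lemma 2 finds such a cover in time polynomial in $q$.

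**Example 3.** Consider

$$\emptyset\to X,\qquad \emptyset\to Y,\qquad X+Y\to X,\qquad X+Y\to Y.$$

Step 1 of Lemma 2 succeeds and returns a triangle. The two patterns occupy it with opposite signs, which is a conflict. Hence $\delta^*=1$, the deficiency of the network itself.

Now add the reactions $W_i\to\emptyset$ and $W_i\to X$ for $i=1,\dots,q$. Each new pattern can be attached to the side $\{\emptyset,X\}$ of the square or to the opposite side $\{Y,X+Y\}$. This gives $2^q$ optimal translations with different cycle spaces. An algorithm for Theorem 1 therefore cannot proceed by listing all optimal cycle spaces.

**Remark 2.** The same method works over the field with two elements, where only Lemma 2 needs a change. Fact (G1) holds there (Tutte 1960), and there are no signs. One first checks that each pattern is a simplex, which is necessary for excess zero. In Step 2, the vectors $b-a$ are then pairwise adjacent edges containing no triangle, so they form a star. Steps 3 and 4 are not needed, and Lemma 3 and Appendix A are unchanged.

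Taking one pattern $\{0,\gamma\}$ for each nonzero column $\gamma$ of a binary matrix gives the following. For fixed $\delta$, one can decide in polynomial time whether the row space of the matrix has codimension at most $\delta$ in the cut space of some graph. The case $\delta=1$ is, by duality, the recognition of even-cut matroids (Guenin and Heo 2023).

## 5 Conclusion

We have shown that a translation of least deficiency can be found in polynomial time when that deficiency is bounded, and that the general problem is NP-complete. For deficiency zero, the algorithm needs only linear algebra, one graph realization and a sequence of small flow computations. For positive deficiency the exponent is large, and we do not claim that the algorithm is practical.

The following questions remain open.

1. *Dependence on the deficiency.* Is there an algorithm whose running time is a function of $\delta$ times a fixed polynomial in the size of the network?
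2. *Side conditions at positive deficiency.* Theorem 1 minimizes over all translations, and Theorem 3 handles properness and weak reversibility only at deficiency zero. Can these conditions be imposed in polynomial time for each fixed $\delta$? The case of proper translations of deficiency one would automate the second robustness criterion of Tonello and Johnston (2018).

## Appendix A: Proof of Theorem 1

By Lemma 1, it suffices to find a smallest cover of a family $\mathcal A$ whose patterns have at least two points. We try the possible values of the excess in increasing order, so we may assume that the least excess is exactly $\delta$.

Fix a smallest cover $P$ and a placement in it, with graph $G$ and cycle space $Z$. By minimality and gluing, $G$ is connected and has vertex set $P$. The algorithm does not know $P$ or $G$.

To *guess* an object means to try every possibility from a list of polynomial length. The number of guesses will depend only on $\delta$. A run is abandoned if one of its steps cannot be carried out, and each output is checked to be a cover. It is therefore enough to show that correct guesses produce a cover with at most $|P|$ points.

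We write $|g|$ for the number of nonzero entries of a vector $g$. For a set $T$ of edges, $\Gamma_T$ denotes the corresponding submatrix of $\Gamma$.

### A.1 Confining the dependencies to a few points

Choose $s$ edges with linearly independent vectors. They form a forest in $G$. Guess $\delta$ further edges that complete it to a spanning tree $T$. Then $\ker\Gamma_T$ has dimension $\delta$, and its elements are determined by their values on the guessed edges.

For an edge $e$, let $p_e$ be the path in $T$ from its tail to its head. A *candidate* for $e$ is a vector $p\in\{0,\pm1\}^T$ with $\Gamma p=\gamma_e$. There are at most $3^\delta$ candidates, they can be listed, and $p_e$ is among them.

For $J\subseteq T$ and $d\in\mathbb Q^T$, let $\partial_Jd$ be the vector obtained by summing $\partial d$ over each component of $T-J$. It is the boundary of the restriction of $d$ to $J$, taken in the tree obtained by contracting $T\setminus J$. Enlarging $J$ never decreases $|\partial_Jd|$.

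**Claim 1.** *If $|\partial_Jd|<|\partial d|$, then adding at most two edges to $J$ increases $|\partial_Jd|$.*

*Proof.* Call a vertex *marked* if $\partial d$ is nonzero there. Some component of $T-J$ contains at least two marked vertices. Cut off a leaf of the subtree that they span. This splits the component into a part with exactly one marked vertex, whose sum is nonzero, and a remainder with at least one marked vertex.

If the remainder has nonzero sum, we are done. Otherwise it has at least two marked vertices. A second cut of the same kind splits it into two parts with nonzero sums. ∎

At most $5^\delta$ vectors $d\in\ker\Gamma_T$ have all their entries in $\{0,\pm1,\pm2\}$. By Claim 1 there is a set $J$ with $|J|\le10\cdot5^\delta$ such that

$$|\partial_Jd|\ge\min(|\partial d|,5)\quad\text{for all these } d. \tag{4}$$

Guess $J$ and the contracted directed tree with edge set $J$. We can now evaluate $\partial_J$.

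Let $Z_1$ be the span of the vectors $e-p$, where $e$ is an edge and $p$ is a candidate for $e$ with $|\partial_Jp|\le2$. The true paths qualify, so $Z\subseteq Z_1\subseteq\ker\Gamma$.

For each such generator, the vector $d=p_e-p$ satisfies $|\partial_Jd|\le4$. By (4), $\partial(e-p)=\partial d$ has at most four nonzero entries. The space $\partial Z_1$ has dimension at most $\delta$, so it has a basis of at most $\delta$ such vectors. It is therefore supported on a set $\Omega\subseteq P$ with $|\Omega|\le4\delta$.

Replace the patterns by their lifts to $\mathbb Q^{\mathcal E}/Z_1$, as in Lemma 3. Our placement lifts to a placement with the same graph $G$. Its points remain distinct, since they project to distinct points. Every cover of the lifted family projects to a cover of the original family that is no larger. So we may work with the lifted family, and we keep the notation $\Gamma$ and $P$ for it. Now $\ker\Gamma=Z_1$, and

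$$f\in\ker\Gamma,\ \partial f\ne0\quad\Longrightarrow\quad \partial f\text{ is supported in }\Omega\text{ and }|\partial f|\ge3. \tag{5}$$

The inequality holds because $\partial f$ is an affine dependency among distinct points.

### A.2 Contracting a forest

Let $F_0\subseteq T$ be the set of edges on which some element of $\ker\Gamma_T$ is nonzero. Every leaf of the forest $F_0$ lies in $\Omega$, by (5). So $F_0$ has at most $2\delta$ components, and its degrees are at most $4\delta$.

Let $F$ be any forest in $G$ containing $F_0$. Then

$$\ker\Gamma=Z\oplus\ker\Gamma_F,\qquad \dim\ker\Gamma_F\le\delta.$$

It follows that a vector $f$ on the remaining edges lies in the cycle space of $G/F$ exactly when $\Gamma f\in\operatorname{im}\Gamma_F$. We can thus compute this cycle space. By (G1) and (G2), we can also compute the blocks of $G/F$ and find cycles in them. Every block has at least two edges, because each edge comes with its reverse.

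Call the components of $F$ *hubs*. They are vertices of $G/F$. Start with $F=F_0$. While some block contains two hubs, do the following:

1. Guess an edge of that block at each of the two hubs.
2. Find a cycle of $G/F$ through these edges.
3. Add all but one edge of the cycle to $F$.

The set $F$ remains a forest, the number of hubs drops, and each degree grows by at most two. After at most $2\delta$ rounds, whose number we also guess, **every block contains at most one hub**. The degrees in $F$ are then at most $8\delta$.

At most $32\delta^2$ edges of $F$ meet $\Omega$. Guess these edges and their incidences with $\Omega$. For $p\in\mathbb Q^F$ we can now evaluate $\partial_\Omega p$, the restriction of $\partial p$ to $\Omega$.

From here on we regard the edges of $F$ as extra edges, parallel to those from which they were chosen. The latter become loops in $G/F$.

### A.3 Pieces and fans

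Call a pattern *flat* if it is placed inside a hub. This happens exactly when all its edge vectors lie in $\operatorname{im}\Gamma_F$. The non-loop edges of any other pattern form a complete multigraph in $G/F$, so they lie in one block.

We partition $\mathcal A$ into *pieces*. Each flat pattern is a piece by itself, and the other patterns are grouped according to their blocks. Let $r(\mathcal B)$ be the rank in $G/F$ of the edges of a piece $\mathcal B$. The pieces and their ranks can be computed, and

$$|P|=1+|F|+\sum_{\mathcal B}r(\mathcal B). \tag{6}$$

The *attachments* of a piece are its vertices that lie in hubs. They all lie in the same hub. If a piece has attachments, then it has exactly $r(\mathcal B)$ other vertices.

For each piece we compute a list of *fans*.

- A flat piece has one fan for each of its points, consisting of the edges that leave that point.
- Any other piece has one fan for each edge $e$ of its block. This fan is a basis of the cycle space of the block consisting of cycles that traverse $e$ forwards, as in (G2).

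**Claim 2.** *The fans of a piece have the following properties.*

(a) *For each member $f$ of a fan, $\partial f$ is zero or has the form $[x']-[x]$ with $x,x'$ attachments. Hence there is a unique, possibly empty, path $p_f$ in $F$ with $\partial(f+p_f)=0$.*

(b) *Each fan, together with the internal cycles, spans all vectors on the edges of the piece that lie in the cycle space of $G/F$.*

(c) *For each attachment $x$ there is a fan whose members satisfy $\partial f=[x_f]-[x]$, and in which every attachment other than $x$ occurs as some $x_f$.*

*Proof.* All three statements are immediate for a flat piece, so consider any other piece. A cycle of its block meets at most one hub and passes through it only once. This gives (a).

A loop of the piece joins two points of a pattern that also has a point outside the hub. Modulo internal cycles, the loop equals the two-edge path through that point, which is a cycle of the block. This gives (b).

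For (c), take the fan of an edge that leaves the hub from $x$. Each member leaves the hub at $x$ and returns at an attachment $x_f$. Every attachment is an end of an edge of the block, and every edge of the block occurs in some member of a basis. So every attachment other than $x$ occurs as some $x_f$. ∎

Call a member $f$ of a fan *resolved* if there is $p\in\{0,\pm1\}^F$ with

$$\Gamma(f+p)=0\qquad\text{and}\qquad|\partial_\Omega p|\le1.$$

There are at most $3^\delta$ vectors $p$ to test.

**Claim 3.** *Any such $p$ equals $p_f$. Moreover, if a piece has no attachments, or has an attachment outside $\Omega$, then it has a fan all of whose members are resolved.*

*Proof.* Suppose that $d=p-p_f$ is nonzero. Since $F$ is a forest, $\partial d\neq0$. Since $d\in\ker\Gamma$, statement (5) shows that $\partial d$ is supported in $\Omega$ and has at least three nonzero entries.

If $|\partial_\Omega p_f|\le1$, it follows that $|\partial_\Omega p|\ge2$. If instead $|\partial_\Omega p_f|=2$, then $\partial p=\partial p_f+\partial d$ is nonzero, is supported in $\Omega$, and has entries summing to zero. Again $|\partial_\Omega p|\ge2$. Both cases contradict the choice of $p$.

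If a piece has no attachments, then $p_f=0$ for every $f$ in every fan. If $x\notin\Omega$ is an attachment, take the fan of Claim 2(c). Each path $p_f$ is empty or has $x$ as an end, so $|\partial_\Omega p_f|\le1$. ∎

### A.4 Ports

It remains to handle the pieces whose attachments all lie in $\Omega$. For every fan of every piece $\mathcal B$, form the pattern

$$Q=\{0\}\cup\{\Gamma f: f\text{ in the fan}\}.$$

Let $e_f$ be the edge $(0,\Gamma f)$ of $Q$, with $e_f=0$ if $\Gamma f=0$. Run the algorithm of Lemma 3 on the family $\mathcal B\cup\{Q\}$, using the subspace spanned by the internal cycles and the vectors $f-e_f$. If it returns a cover with at most $|Q|+r(\mathcal B)$ points, call $Q$ a *port* of $\mathcal B$ and store the cover.

By this definition, any set containing a translate of a port of $\mathcal B$ can be extended to a cover of $\mathcal B$ by adding at most $r(\mathcal B)$ points.

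**Claim 4.** *If a piece has attachments, then its set of attachments is a translate of one of its ports.*

*Proof.* Take the fan of Claim 2(c) for an attachment $x$. Then $\Gamma f=x_f-x$, so $Q+x$ is the set of attachments. Place $Q$ there, and place the patterns of $\mathcal B$ as in $G$. The resulting graph has $|Q|+r(\mathcal B)$ vertices, and the vectors $f-e_f$ lie in its cycle space.

Take any element of that cycle space. Its part on the edges of $\mathcal B$ lies in the cycle space of $G/F$. By Claim 2(b), we can remove this part by subtracting internal cycles and multiples of the vectors $f-e_f$. What remains is supported on the edges of $Q$, so it is a combination of internal cycles.

The subspace that we used is therefore the cycle space of a placement, and Lemma 3 gives the required cover. ∎

### A.5 Assembling the cover

At most $2^{4\delta}$ nonempty subsets $Y\subseteq\Omega$ occur as the set of attachments of a piece. For each such $Y$, guess a port $Q_Y$ that is a translate of $Y$. This is possible by Claim 4.

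Regard $Q_Y$ as placed on $Y$, which lies in one hub. For each edge of $Q_Y$, guess the path in $F$ that joins its ends. There are at most $3^\delta$ possibilities for each edge.

Call a piece *detachable* if one of its ports is a translate of some $Q_Y$. By Claims 3 and 4, every piece that is not detachable has a fan all of whose members are resolved. Find such a fan and the corresponding paths $p_f$.

The *core* is the family consisting of:

- the patterns of all pieces that are not detachable;
- the patterns $Q_Y$;
- the two-point patterns $\{0,\gamma_e\}$ for $e\in F$.

All of these are placed in $P$. We claim that the cycle space of this placement is spanned by the internal cycles, the vectors $f+p_f$ from the chosen fans, and the edges of the patterns $Q_Y$ closed up by their guessed paths.

Indeed, the cycle space of $G/F$ is the direct sum of those of its blocks and loops. So the part of any cycle on the edges of one piece lies in the cycle space of $G/F$. By Claim 2(b), we can subtract the listed vectors from a cycle until it is supported on $F$. It is then zero, since $F$ is a forest.

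We therefore know the cycle space of a placement of the core. The graph of this placement has rank $|F|+\sum r(\mathcal B)$, where the sum is over the pieces that are not detachable. Lemma 3 gives a cover of the core with at most

$$1+|F|+\sum_{\mathcal B\text{ not detachable}}r(\mathcal B)$$

points. This cover contains a translate of every $Q_Y$. Add each detachable piece at a copy of its port, using at most $r(\mathcal B)$ new points. By (6), the result is a cover of $\mathcal A$ with at most $|P|$ points.

We have guessed $2^{O(\delta)}$ edges and fans, together with further data whose number of possibilities depends only on $\delta$. Each run takes polynomial time for fixed $\delta$. It consists of graph computations and linear algebra on matrices of polynomial size, with quotient spaces nested to bounded depth. This proves the theorem. ∎

## Appendix B: Proof of Theorem 2

The problem is in NP by Lemma 1. A smallest cover may be taken to be the vertex set of a connected placement containing the origin, so its coordinates have polynomial size.

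For hardness we reduce from the vertex cover problem (Karp 1972). Let $H$ be a graph with vertex set $U$ and nonempty edge set $L$, and put $q=|U|+1$. Introduce species $W$, $V_u$ for $u\in U$, and $M_\lambda,B_{\lambda,1},\dots,B_{\lambda,q}$ for $\lambda\in L$. Define

$$A_0=\{B_{\lambda,i}+V_u:\ \lambda\in L,\ u\in\lambda,\ 1\le i\le q\},$$

$$A_\lambda=\{M_\lambda+W\}\cup\{M_\lambda+B_{\lambda,i}:\ 1\le i\le q\}\qquad(\lambda\in L).$$

These sets of complexes are pairwise disjoint. In each set, choose one complex and join it by a reversible reaction to each of the others. Every complex of the resulting network consists of two molecules. The chosen complexes have the patterns $A_0$ and $A_\lambda$, and every other pattern is a subset of one of these. So only $A_0$ and the sets $A_\lambda$ matter for covers.

We may assume that a cover contains $A_0$ itself. The differences $\pm(B_{\lambda,i}-W)$ do not occur within $A_0$. For $i\ne j$, the difference $B_{\lambda,i}-B_{\lambda,j}$ occurs only between $B_{\lambda,i}+V_u$ and $B_{\lambda,j}+V_u$ with $u\in\lambda$.

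Hence a translate of $A_\lambda$ that meets $A_0$ in at least two points equals $A_\lambda-M_\lambda+V_u$ for some $u\in\lambda$. Its only point outside $A_0$ is $W+V_u$. Every other translate has at least $q$ points outside $A_0$.

Adding all the points $W+V_u$ to $A_0$ gives a cover with fewer than $q$ extra points. A smallest cover therefore uses only translates of the first kind. It has the form

$$A_0\cup\{W+V_u:u\in U'\},$$

where $U'$ is a smallest vertex cover of $H$. By Lemma 1,

$$\delta^*(\mathcal N)=|A_0|+|U'|-s-1.$$

Since $|A_0|$ and $s$ can be computed in polynomial time, this is a polynomial reduction. ∎

## Appendix C: Proof of Theorem 3

View a translation as a directed graph with one edge for each reaction of $\mathcal N$. Its cycle space is contained in $\ker\mathbf N$, with codimension $(c-l)-s$. Thus the deficiency is zero exactly when the cycle space equals $\ker\mathbf N$.

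*Proof of (1).* The components of a directed graph are strongly connected if and only if its cycle space contains a strictly positive vector. For a translation of deficiency zero, this is the condition that $\mathcal N$ be consistent.

*Proof of (2).* Compute a translation of deficiency zero by Lemmas 1 and 2. Its blocks are the connected components of the column matroid of $\mathbf N$. Blocks are connected, and reactions with the same source share a vertex. So each independent class is a connected subgraph.

Shift the classes apart until they are disjoint. This is again a translation, because each source belongs to one class. The cycle space of each class is unchanged and equals the kernel of the corresponding columns of $\mathbf N$. These kernels have direct sum $\ker\mathbf N$, so the deficiency is still zero.

*Proof of (3).* The translation in part 2 has $s+l^*$ complexes. It is weakly reversible by part 1, so each of its complexes is the translate of a source. Hence $\rho\ge s+l^*$, with equality exactly when this translation is proper.

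Conversely, suppose that some proper translation has deficiency zero and $l$ linkage classes. It is weakly reversible by part 1, so it has exactly $\rho$ complexes, and $\rho=s+l$. Its linkage classes keep reactions with a common source together. Their reaction vectors span a direct sum, since the deficiency is zero. Thus $l\le l^*$, and so $\rho=s+l^*$. ∎
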